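\documentclass[a4paper,10pt]{article}

\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}

\newcommand{\forb}{\operatorname{forb}}
\newcommand{\sh}{\operatorname{sh}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\E}{\mathbb{E}}

\title{A Sauer--Shelah lemma and a standard induction\\ for multivalued matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Consider matrices over $r$ symbols with distinct columns, in which large
identity and triangular matrices are forbidden for every pair of symbols other
than $\{0,1\}$. Anstee, Dawson, Lu and Sali asked whether forbidding a further
$0$--$1$ configuration $F$ leaves the same number of columns, up to a constant
factor, as in the binary case. We prove that the standard induction, the basic
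tool of the binary theory, holds for these matrices. We deduce the lemmas of
Sauer--Shelah and of Pajor up to constant factors. We also deduce a positive
answer for every $F$ in which any two rows have a common $0$ and a common $1$,
and for every $k$-rowed $F$ whose binary bound has order $m^k$. The question
for arbitrary $F$ remains open.
\end{abstract}

\section{Introduction}

Anstee, Dawson, Lu and Sali \cite{ADLS} proposed a comparison between the
theory of forbidden configurations in $0$--$1$ matrices and its analogue over
a larger alphabet. We need two definitions to state their question.

\begin{definition}
An \emph{$r$-matrix} is a matrix with entries in $\{0,\dots,r-1\}$. It is
\emph{simple} if its columns are distinct. It \emph{contains} $F$ if one of
its submatrices is equal to $F$ up to permutations of rows and of columns, and
otherwise it \emph{avoids} $F$. We write $|A|$ for the number of columns of
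$A$. The largest value of $|A|$, over simple $r$-matrices with $m$ rows that
avoid all members of a family $\mathcal F$, is denoted by
$\forb(m,r,\mathcal F)$.
\end{definition}

\begin{definition}
Let $a\neq b$ be symbols. The $\ell\times\ell$ matrix $I_\ell(a,b)$ has $a$ on
the diagonal and $b$ elsewhere. The $\ell\times\ell$ matrix $T_\ell(a,b)$ has
$a$ strictly below the diagonal and $b$ elsewhere. The set of all these
matrices, for $0\le a,b<r$, is denoted by $\T_\ell(r)$.
\end{definition}

A simple matrix with many columns must contain one of them. This is due to
Balogh and Bollob\'as \cite{BB} for two symbols, and to Anstee and Lu in
general.

\begin{prop}[\cite{AL}]\label{AL}
For all $r$ and $\ell$, the number $\forb(m,r,\T_\ell(r))$ is bounded
independently of $m$.
\end{prop}

From now on $r\ge3$ and $\ell\ge2$ are fixed, $C_0\ge1$ is such a bound, and
$\T=\T_\ell(r)\setminus\T_\ell(2)$. Implied constants may depend on $r$, $\ell$
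and the forbidden matrices. For a nonempty $0$--$1$ matrix $F$, let
\[
 f(m,F)=\forb(m,2,\{F\}),\qquad g(m,F)=\forb(m,r,\T\cup\{F\}).
\]
A $0$--$1$ matrix avoids $\T$, so $f(m,F)\le g(m,F)$. The question of
\cite{ADLS}, which is posed there for finite families as well, is whether
\begin{equation}\label{question}
 g(m,F)=\Theta(f(m,F)).
\end{equation}
It is answered in \cite{ADLS} in several cases, including most matrices with
two columns. To our knowledge it was open for the central example of the
theory, the matrix $K_k$ formed by all $2^k$ binary columns on $k$ rows. In
this case the Sauer--Shelah lemma \cite{Sa,Sh,VC} gives
$f(m,K_k)=\sum_{i<k}\binom mi$.

\medskip

That lemma, like many upper bounds in the survey \cite{AS}, is proved by the
\emph{standard induction}. Put
\[
 F^+=\begin{bmatrix}0\cdots0&1\cdots1\\ F&F\end{bmatrix}.
\]
If we delete a row from a simple $0$--$1$ matrix avoiding $F^+$, then the
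columns that become repeated avoid $F$. Therefore
\begin{equation}\label{standard}
 f(m,F^+)\le f(m-1,F^+)+f(m-1,F).
\end{equation}
With more symbols the argument breaks down. Two columns may become equal
because they differed by a $0$ and a $2$, and such a pair does not help to
build $F^+$. We show that the expected consequence of \eqref{standard} is true
nevertheless.

\begin{prop}\label{induction}
For every $0$--$1$ matrix $F$, we have $g(m,F^+)=O\big(m\,g(m,F)\big)$.
\end{prop}

The proof deletes a positive proportion of the rows at once. It gives the two
general bounds of the binary theory, with the same exponents.

\begin{corollary}\label{general}
Let $F$ be a $0$--$1$ matrix with $k$ rows. Then $g(m,F)=O(m^k)$, and
$g(m,F)=O(m^{k-1})$ if $F$ is simple. Consequently \eqref{question} holds:
\begin{itemize}
\item whenever $f(m,F)=\Theta(m^k)$,
\item whenever $F$ is simple and $f(m,F)=\Theta(m^{k-1})$, in particular for
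$F=K_k$.
\end{itemize}
\end{corollary}

It also gives a complete answer under a mild condition on the rows of $F$. A
random $k\times t$ matrix fails this condition with probability at most
$k^2(3/4)^t$.

\begin{corollary}\label{generic}
Let $F$ be a $0$--$1$ matrix with $k\ge2$ rows, such that any two rows have a
common $0$ in some column and a common $1$ in another.
\begin{itemize}
\item If there is an $s\in\{0,\dots,k\}$ such that every binary column with
$s$ ones occurs at least twice in $F$, then $f(m,F)$ and $g(m,F)$ are
$\Theta(m^k)$.
\item Otherwise $f(m,F)$ and $g(m,F)$ are $\Theta(m^{k-1})$.
\end{itemize}
\end{corollary}

We do not prove \eqref{question} for every $F$.

\bigskip

Section 2 collects the preliminary lemmas. Section 3 contains the main
construction, the proof of Proposition \ref{induction}, and an analogue of
Pajor's lemma. Section 4 extends the method to forbidden matrices with repeated
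columns, which gives the two corollaries, and then to several pairs of symbols.
Section 5 discusses related work and the remaining cases.

\section{First results on derived matrices and cells}

We identify a simple matrix $A$ with the set of its columns. For a set of rows
$R$, the \emph{trace} $A|_R$ is the set of distinct restrictions $x|_R$ with
$x\in A$. A \emph{pattern} on $R$ is an element of $\{0,1\}^R$. We say that $A$
\emph{shatters} $R$ if $A|_R$ contains every pattern, and we write $\sh(A)$ for
the number of shattered sets. The empty set is shattered unless $A$ is empty.

\begin{definition}
Two columns $x,x'$ are \emph{in conflict} at the row $z$ if
$\{x_z,x'_z\}=\{0,1\}$. For a set of rows $S$ and a row $z\notin S$, the
\emph{derived matrix} $D(A,S,z)$ is the set of all $y$ such that
$y=x|_S=x'|_S$ for two columns $x,x'\in A$ in conflict at $z$.
\end{definition}

If $\{0,1\}$ is replaced by another pair of symbols $\pi$, we use the notations
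$D_\pi(A,S,z)$ and $K_k(\pi)$. We call a matrix \emph{$k$-admissible} if it is
a simple $r$-matrix avoiding $\T$ and $K_k$. Traces of $k$-admissible matrices
are $k$-admissible.

\begin{lem}\label{basic}
Let $A$ be a simple $r$-matrix and let $D=D(A,S,z)$.
\begin{enumerate}
\item Every matrix contained in $D$ is contained in $A$.
\item If $D$ contains a $0$--$1$ matrix $F$, then $A$ contains $F^+$. If $D$
shatters $U$, then $A$ shatters $U\cup\{z\}$.
\item If $A$ avoids $\T$, then a set of columns of $A$ with no conflict has at
most $C_0$ elements.
\end{enumerate}
\end{lem}

\begin{proof}
Each column of $D$ lifts to a column of $A$ with a $0$ in row $z$, and to one
with a $1$ in row $z$. All these lifts are distinct, which gives the first two
points. Each member of $\T_\ell(2)$ has a row containing both $0$ and $1$. So a
set of columns as in the third point avoids all of $\T_\ell(r)$, and
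Proposition \ref{AL} applies.
\end{proof}

The next lemma lets us compare different numbers of rows.

\begin{lem}\label{padding}
For every $F$ there is a constant $c$ such that $g(m',F)\le c\,g(m,F)$ whenever
$m'\le m$.
\end{lem}

\begin{proof}
Let $h$ be the larger of $\ell$ and the number of rows of $F$. A single column
of $2$s shows that $g(m,F)\ge1$, so we may suppose $m'\ge rh$. Take a matrix
attaining $g(m',F)$. Each column has $h$ equal entries among its first $rh$
entries. Hence, after keeping a proportion at least $\binom{rh}{h}^{-1}$ of the
columns, we have $h$ identical rows. Add $m-m'$ further copies of this row. No
new configuration with at most $h$ rows is created.
\end{proof}

We will need some polynomial bound to begin with. The following one is a form
of a theorem of F\"uredi and Sali \cite{FS}, and we include its short proof.

\begin{lem}\label{poly}
Let $A$ be a simple $r$-matrix with $m$ rows. Suppose that for every pair of
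symbols $\pi$ it avoids $K_{k_\pi}(\pi)$, where $k_\pi\ge1$. Then
$|A|\le(r^2m+1)^s$, where $s=\sum_\pi(k_\pi-1)$.
\end{lem}

\begin{proof}
If $m=0$ or $s=0$, there is at most one column. Otherwise let $z$ be a row and
let $S$ be the set of the other rows. Since $j\le1+\binom j2$ for $j\ge1$, we
have
\[
 |A|\le\big|A|_S\big|+\sum_\pi|D_\pi(A,S,z)|.
\]
The matrix $D_\pi(A,S,z)$ is empty if $k_\pi=1$. If $k_\pi>1$, it satisfies the
hypothesis with $k_\pi$ decreased by one. Put $u=r^2(m-1)+1$. By induction on
$m$, we get $|A|\le u^s+r^2u^{s-1}\le(u+r^2)^s$.
\end{proof}

We call \emph{bit} a pair $(j,a)$ made of a row and a symbol. Its value on a
column $x$ is $1$ if $x_j=a$, and $0$ otherwise. This encodes $A$ as a set of
binary vectors. Recall that the VC-dimension of such a set is the largest
number of coordinates on which all combinations of values occur.

A $k$-admissible matrix satisfies Lemma \ref{poly} with every $k_\pi$ equal to
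$\max(k,\ell)$, because $K_\ell(\{a,b\})$ contains $I_\ell(a,b)$. If all
combinations occur on $h$ bits, then the trace on the rows of these bits gives
$2^h\le(r^2h+1)^s$. So the VC-dimension of the encoding is at most a constant
$\Delta\ge1$ depending only on $r$, $\ell$ and $k$.

\begin{definition}
Let $R$ be a set of rows. A \emph{cell} is a class of columns of $A$ having the
same restriction to $R$. The \emph{centre} of a cell is a vector $c$ such that,
for each row $j$, the symbol $c_j$ is a most frequent one in this row of the
cell; ties are broken arbitrarily. The \emph{deviation} of a column $x$ of the
cell is
\[
 e(x)=\{(j,x_j):x_j\neq c_j\}.
\]
\end{definition}

A column is determined by its cell and its deviation, and no row of $R$ occurs
in a deviation. For $0<p<1$, let $\mu_p(A)$ be the expected number of cells
when each row is put in $R$ independently with probability $p$.

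\begin{lem}\label{cells}
Let $A$ be $k$-admissible. There is a set of rows $R$ for which there are at
most $3\mu_p(A)$ cells, and
\[
 \sum_{x\in A}|e(x)|\le 3r\Delta|A|/p.
\]
\end{lem}

\begin{proof}
This is an averaging argument of Haussler \cite{Ha}. It rests on a theorem of
Haussler, Littlestone and Warmuth \cite{HLW}: a set $V$ of binary vectors with
VC-dimension at most $\Delta$ spans at most $\Delta|V|$ edges of the cube.

For a set of bits $P$, partition $A$ into classes according to the values on
$P$. For a bit $b$, let $\varphi(P,b)$ be the sum of $\min(n_0,n_1)$ over the
classes, where $n_i$ counts the columns of the class on which $b$ has value
$i$. It vanishes if $b\in P$.

Let $V\subset\{0,1\}^P$ be the set of vectors that occur, and let $n_v$ be the
size of the class of $v$. Applying the theorem of \cite{HLW} to the sets
$\{v:n_v\ge i\}$ and summing over $i\ge1$, we get
\[
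 \sum_{b\in P}\varphi(P\setminus\{b\},b)
 =\sum_{\text{edges }uv\text{ in }V}\min(n_u,n_v)\le\Delta|A|.
\]
Now put each bit in $P$ independently with probability $q$, where
$1-(1-q)^r=p$. Note that $q\ge p/r$. Removing one element from a set multiplies
its probability by $(1-q)/q$, so
\[
 \E\sum_b\varphi(P,b)
 =\frac{1-q}{q}\;\E\sum_{b\in P}\varphi(P\setminus\{b\},b)
 \le\frac{r\Delta|A|}{p}.
\]

Let $R$ be the set of rows having a bit in $P$. Each row belongs to it
independently with probability $p$. The cells of $R$ refine the classes of $P$,
and refining a partition cannot increase the sum of the $\min(n_0,n_1)$.
Moreover, in a cell with centre $c$, a symbol $a\neq c_j$ fills at most half of
row $j$. Hence $\sum_x|e(x)|\le\sum_b\varphi(P,b)$.

By Markov's inequality, each of the two required bounds fails with probability
at most $1/3$. So some $R$ satisfies both.
\end{proof}

\section{The standard induction for multivalued matrices}

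We first compare $|A|$ with the total size of some derived matrices. Proposition
\ref{induction} and the analogue of Pajor's lemma then follow from a suitable
choice of rows.

\subsection{The peeling of a cell}

Our aim in this subsection is the inequality below. It is important that the
coefficient of $\mu_p(A)$ does not depend on $p$.

\begin{prop}\label{key}
For every $k\ge1$ and $0<p<1$ there is a constant $\beta$ with the following
property. Every $k$-admissible matrix $A$ has a set of rows $S$ such that
\[
 |A|\le 6C_0\,\mu_p(A)+\beta\sum_{z\notin S}|D(A,S,z)|.
\]
\end{prop}

We fix $R$ as in Lemma \ref{cells}, together with the centres of its cells. Put
$B=\lceil 6r\Delta/p\rceil$, and call a column $x$ \emph{short} if
$|e(x)|\le B$. At least half of the columns are short. In each cell we start
from the set $Y$ of its short columns and apply the following procedure. The
centre does not change during the procedure.

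\medskip
\noindent
\fbox{\parbox{0.96\linewidth}{
While two columns of $Y$ are in conflict:
\begin{enumerate}
\item Among the pairs $x,x'\in Y$ in conflict, choose one for which
$G=e(x)\cap e(x')$ has maximal size.
\item Choose a row $z$ at which they are in conflict. Exchange $x$ and $x'$ if
necessary, so that $(z,x_z)\in e(x)$.
\item Remove from $Y$ every column whose deviation contains
$G\cup\{(z,x_z)\}$.
\end{enumerate}}}
\medskip

The exchange is possible because $x_z$ and $x'_z$ cannot both agree with the
centre. Each step removes $x$, so the procedure stops. We call $(G,z,x_z)$ the
\emph{label} of the step. Let $N$ be the total number of steps over all cells.

\begin{lem}\label{steps}
The steps performed in one cell have distinct labels, and
\[
 |A|/2\le C_0\big(N+3\mu_p(A)\big).
\]
\end{lem}

\begin{proof}
After a step with label $(G,z,a)$, no remaining deviation contains
$G\cup\{(z,a)\}$. So this label cannot occur again in the cell.

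We have $(z,x_z)\notin G$, since $x_z\neq x'_z$. Hence the deviations of any
two columns removed in the same step share more than $|G|$ elements. By the
maximality of $|G|$, these two columns are not in conflict. Lemma \ref{basic}
shows that a step removes at most $C_0$ columns. It also shows that at most
$C_0$ columns are left in each cell at the end. Counting the short columns
gives the inequality.
\end{proof}

\begin{lem}\label{lift}
There is a set of rows $S$ such that
$N\le 2\cdot4^B\sum_{z\notin S}|D(A,S,z)|$.
\end{lem}

\begin{proof}
Form $S$ by adding to $R$ each other row independently with probability $1/2$.
Say that a step \emph{succeeds} if $S$ contains all the rows occurring in $G$,
and none of the rows where $x$ and $x'$ differ. These two sets of rows are
disjoint. All their elements occur in $e(x)\cup e(x')$, so they lie outside $R$
and there are at most $2B$ of them. A step therefore succeeds with probability
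at least $4^{-B}$. Fix $S$ such that at least $4^{-B}N$ steps succeed.

For a successful step we have $z\notin S$, and the vector $y=x|_S=x'|_S$
belongs to $D(A,S,z)$. Its restriction to $R$ determines the cell, hence the
centre $c$. It then determines $G$, because
\[
 G=\{(j,y_j):j\in S,\ y_j\neq c_j\}.
\]
Indeed, all rows of $G$ are in $S$, and $x$ and $x'$ agree on $S$. Since
$x_z\in\{0,1\}$ and the labels in a cell are distinct, each pair $(z,y)$ comes
from at most two successful steps.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
Lemmas \ref{steps} and \ref{lift} give the inequality with
$\beta=4^{B+1}C_0$.
\end{proof}

\subsection{The induction and the Sauer--Shelah lemma}

Let $d(A)$ be the largest number of columns of a derived matrix of $A$.

\begin{lem}\label{onerow}
For every $k$ there is a constant $C$ such that every $k$-admissible matrix
with $m\ge1$ rows satisfies $|A|\le Cm\,(1+d(A))$.
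\end{lem}

\begin{proof}
Choose a nonempty set of rows $M$ maximizing $\big|A|_M\big|/|M|$. Replacing
$A$ by $A|_M$ does not decrease $|A|/m$ and does not increase $d(A)$. So we may
suppose that
\[
 \big|A|_R\big|\le 1+|R|\,|A|/m
\]
for every set of rows $R$, where the term $1$ accounts for $R=\emptyset$. It
follows that $\mu_p(A)\le1+p|A|$. Proposition \ref{key} with $p=1/(12C_0)$ gives
\[
 |A|\le 6C_0+|A|/2+\beta\,m\,d(A),
\]
and the result follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{induction}]
Let $A$ attain $g(m,F^+)$. The matrix $F^+$ is contained in $K_k$ for some $k$,
so $A$ is $k$-admissible. By Lemma \ref{basic}, its derived matrices avoid $\T$
and $F$. They have fewer than $m$ rows, so $d(A)=O(g(m,F))$ by Lemma
\ref{padding}. We conclude with Lemma \ref{onerow} and the bound $g(m,F)\ge1$.
\end{proof}

We have $g(m,K_1)\le C_0$, and $K_k=K_{k-1}^+$ up to the order of the columns.
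Together with the binary lower bound, this gives
\begin{equation}\label{sauer}
 g(m,K_k)=\Theta(m^{k-1}).
\end{equation}
Pajor \cite{Pa} strengthened the Sauer--Shelah lemma to the inequality
$|A|\le\sh(A)$ for simple $0$--$1$ matrices. This form also extends, up to a
constant factor.

\begin{prop}\label{pajor}
For every $k$ there is a constant $c_k$ such that every $k$-admissible matrix
satisfies $|A|\le c_k\sh(A)$.
\end{prop}

\begin{proof}
We use induction on $k$, starting from $c_1=C_0$. Let $k\ge2$ and let $A$ be
nonempty. Replacing $A$ by one of its traces, we may suppose that no trace has
a larger ratio than $\rho=|A|/\sh(A)$. We have to bound $\rho$.

Suppose first that $\sh(A)\le24C_0$. Then conflicts occur in at most $24C_0$
rows. Columns that agree on these rows are not in conflict, so
$\rho\le|A|\le C_0r^{24C_0}$.

Suppose now that $\sh(A)>24C_0$, and take $p=1/(24C_0)$. A nonempty shattered
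set lies in the random set $R$ with probability at most $p$. Therefore
\[
 \mu_p(A)\le\rho\,\E\sh(A|_R)\le\rho\big(1+p\sh(A)\big)\le\frac{|A|}{12C_0}.
\]
The derived matrices of $A$ are $(k-1)$-admissible. Proposition \ref{key} and
the induction hypothesis give
\[
 |A|\le2\beta\sum_{z\notin S}|D(A,S,z)|
 \le2\beta c_{k-1}\sum_{z\notin S}\sh(D(A,S,z)).
\]
If $D(A,S,z)$ shatters $U$, then $A$ shatters $U\cup\{z\}$. A set shattered by
$A$ has at most $k-1$ elements, so it arises from at most $k-1$ pairs $(U,z)$.
Hence $\rho\le2\beta(k-1)c_{k-1}$.
\end{proof}

\subsection{Example}

For $\ell\ge3$, the matrix $A$ below is $2$-admissible. We denote its columns
by $x^1,\dots,x^5$. Any two of them differ in at least two rows, so $D(A,S,z)$
is empty when $S$ consists of all rows other than $z$. We take $R=\emptyset$,
so that there is a single cell, with centre $c$:
\[
 A=\begin{bmatrix}
 2&1&1&1&1\\ 0&2&1&1&1\\ 0&0&2&1&1\\ 0&0&0&2&1\\ 0&0&0&0&2
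 \end{bmatrix},
 \qquad
 c=\begin{bmatrix}1\\1\\0\\0\\0\end{bmatrix}.
\]
Only $e(x^4)$ and $e(x^5)$ intersect, and these two columns are not in
conflict. So $G=\emptyset$ at each step.

In the first step we may choose $x^4$ and $x^2$, in conflict at row $3$. This
removes $x^4$ and $x^5$. In the second step we choose $x^1$ and $x^3$, in
conflict at row $2$. This removes $x^1$. The columns $x^2$ and $x^3$ are not in
conflict, and the procedure stops. Both steps succeed for $S=\{5\}$, and they
give one column in each of $D(A,S,3)$ and $D(A,S,2)$.

\section{Generalization to other forbidden matrices}

We now apply Lemma \ref{onerow} to forbidden matrices with repeated columns.
Afterwards we allow several pairs of symbols to play the role of $\{0,1\}$.

\subsection{Matrices with repeated columns}

Fix $t\ge1$. A pattern on a set of rows is \emph{absent} from $A$ if no column
restricts to it, and \emph{rare} if fewer than $t$ columns do. For $0$--$1$
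matrices the next statement is due to Anstee, Fleming, F\"uredi and Sali
\cite{AFFS}, who use linear algebra.

\begin{prop}\label{rare}
Let $A$ be a simple $r$-matrix with $m$ rows that avoids $\T$. Suppose that
every set of $k$ rows has an absent pattern or two distinct rare patterns. Then
$|A|\le C(m+1)^{k-1}$, where $C$ depends only on $r$, $\ell$, $k$ and $t$.
\end{prop}

\begin{proof}
We use induction on $k\ge1$. We may suppose $m\ge k$. The matrix $A$ is
$(k+t)$-admissible, since in $K_{k+t}$ each pattern on $k$ rows occurs $2^t$
times.

We first dispose of the pairs of rare patterns that differ in a single row. Let
$\sigma$ be a pattern on a set $U$ of $k-1$ rows, and let $A_\sigma$ be the set
of columns restricting to $\sigma$. Let $Z$ be the set of rows outside $U$ in
which $A_\sigma$ has fewer than $t$ zeros and fewer than $t$ ones. Put
$L=\max(\ell,2t)$. A row of $A_\sigma|_Z$ has fewer than $L$ entries in
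$\{0,1\}$, so this matrix avoids $\T_L(2)$. It avoids the other members of
$\T_L(r)$ because it avoids $\T$. By Proposition \ref{AL}, it has at most $C_1$
columns, for a constant $C_1$.

A column of $A_\sigma|_Z$ containing a $0$ or a $1$ is the restriction of fewer
than $t$ columns of $A_\sigma$. So at most $C_1t$ columns of $A_\sigma$ have a
$0$ or a $1$ in some row of $Z$. Delete these columns, simultaneously for all
$U$ and $\sigma$, and call the result $A'$. We have deleted at most
$C_1t(2m)^{k-1}$ columns.

If two rare patterns of $A$ on $U\cup\{z\}$ differ only at $z$, then $z$ belongs
to the set $Z$ of their common restriction $\sigma$. Both patterns are then
absent from $A'$. Thus, in $A'$, every set of $k$ rows has an absent pattern,
or two rare patterns differing in at least two rows.

If $k=1$, this means that $A'$ has no conflict, and $|A'|\le C_0$. Let $k\ge2$,
let $D=D(A',S,z)$, and let $U\subset S$ have $k-1$ elements. Every column of
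$D$ lifts to $A'$ with either value $0$ or $1$ at $z$. So an absent pattern of
$A'$ on $U\cup\{z\}$ restricts to an absent pattern of $D$ on $U$, and a rare
pattern restricts to a rare one. Two patterns differing in at least two rows
have distinct restrictions. Hence $D$ satisfies the hypothesis with $k-1$ in
place of $k$. It follows that $d(A')=O((m+1)^{k-2})$, and Lemma \ref{onerow}
completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{general}]
A simple $F$ with $k$ rows is contained in $K_k$, so \eqref{sauer} applies. In
general, let $t$ be the number of columns of $F$. In a matrix avoiding $F$,
every set of $k$ rows has a rare pattern. Extending this pattern by a $0$ and
by a $1$, we see that every set of $k+1$ rows has two rare patterns.
Proposition \ref{rare} gives $g(m,F)=O(m^k)$. The remaining assertions follow
from $f\le g$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{generic}]
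The lower bounds come from the usual product constructions \cite{AS}. Split the
$m$ rows into $h$ blocks of nearly equal size. Take all binary columns having
exactly one $1$ in each of the first $s$ blocks, and exactly one $0$ in each of
the others. There are $\Theta(m^h)$ of them. Two rows of one block lack a common
$1$ or lack a common $0$, so a copy of $F$ uses at most one row of each block.
With $h=k-1$, this gives $f(m,F)=\Omega(m^{k-1})$.

In the first case of the corollary, take $h=k$ and the given value of $s$. If
we choose one row in each block, some pattern with $s$ ones occurs only once on
these rows. So $F$ is avoided and $f(m,F)=\Omega(m^k)$. The matching upper
bound on $g$ is Corollary \ref{general}.

In the second case, let $t$ be the number of columns of $F$, and let $A$ attain
$g(m,F)$. Suppose that some set of $k$ rows has no absent pattern and at most
one rare pattern. If there is no rare pattern, then $A$ contains $F$. If there
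is one, with $s$ ones, we can permute the rows so that it becomes a column
occurring at most once in $F$. Again $A$ contains $F$. So no such set of rows
exists, and Proposition \ref{rare} gives $|A|=O(m^{k-1})$.
\end{proof}

\subsection{Several pairs of symbols}

Let $\Pi$ be a set of pairs of symbols, and let $k_\pi\ge1$ for $\pi\in\Pi$.
Let $\mathcal G$ consist of the matrices $K_{k_\pi}(\pi)$ for $\pi\in\Pi$,
together with the matrices $I_\ell(a,b)$ and $T_\ell(a,b)$ for
$\{a,b\}\notin\Pi$.

\begin{prop}\label{several}
We have $\forb(m,r,\mathcal G)=\Theta(m^s)$, where
$s=\sum_{\pi\in\Pi}(k_\pi-1)$.
\end{prop}

When $\Pi$ is empty this is Proposition \ref{AL}. When $\Pi$ consists of all
pairs it is the order of growth found by F\"uredi and Sali \cite{FS}.

\begin{proof}
For the lower bound with $s\ge1$, split the rows into $s$ nearly equal blocks,
and assign $k_\pi-1$ blocks to each $\pi=\{a,b\}$, with $a<b$. Take all columns
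having, in each such block, exactly one $b$ and otherwise only $a$. There are
$\Theta(m^s)$ of them. Each row uses only the symbols of the pair of its block,
and two rows of one block never both carry $b$. So $\mathcal G$ is avoided. For
$s=0$, take a single column.

For the upper bound, say now that $x$ and $x'$ are in conflict at $z$ if
$\{x_z,x'_z\}\in\Pi$. Let $A$ be simple and avoid $\mathcal G$. A set of
columns with no conflict avoids $\T_\ell(r)$, so it has at most $C_0$ elements.
Lemma \ref{poly} applies, with $k_\pi=\ell$ for $\pi\notin\Pi$, so the binary
encoding has bounded VC-dimension. These are the only two properties of $A$
used in Lemmas \ref{cells} and \ref{steps}.

In Lemma \ref{lift}, a successful step now gives a column $y$ of $D_\pi(A,S,z)$
for some $\pi\in\Pi$, and each triple $(\pi,z,y)$ comes from at most two steps.
So Proposition \ref{key} holds with a sum over both $z$ and $\pi$. The proof of
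Lemma \ref{onerow} then gives
\[
 |A|=O\Big(m\big(1+\max_{\pi\in\Pi,\,S,\,z}|D_\pi(A,S,z)|\big)\Big).
\]
The matrix $D_\pi(A,S,z)$ is empty if $k_\pi=1$. Otherwise it avoids the family
obtained from $\mathcal G$ by decreasing $k_\pi$ by one. The result follows by
induction on $s$, since for $s=0$ there is no conflict and $|A|\le C_0$.
\end{proof}

\section{Related results and remaining cases}

A matrix over $\{0,1,2\}$ can be read as a partial concept class, the symbol
$2$ standing for an undefined value. Alon, Hanneke, Holzman and Moran
\cite{AHHM} showed that the Sauer--Shelah lemma fails for such classes: there
are matrices avoiding $K_2$ which keep a superpolynomial number of distinct
columns, however their $2$s are replaced by $0$s and $1$s. Equation
\eqref{sauer} shows that excluding $\T$ restores the classical exponent.

\medskip

Our constants are large, since $\beta$ is exponential in $C_0$ in the
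applications. For recent quantitative progress on the theorem of Balogh and
Bollob\'as, see \cite{HS}.

\medskip

Finally, \eqref{question} remains open for general $F$ and for general finite
families. Each use of Lemma \ref{onerow} raises the exponent by exactly one, so
by itself it cannot produce a non-integer exponent. Configurations tied to
Tur\'an problems, such as the counterexample to the Anstee--Sali conjecture in
\cite{ASW}, will therefore need a further argument.

\end{document}
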